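\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Remark}{Remark}
\newtheorem{Corollary}{Corollary}
\newtheorem{Example}{Example}
\newtheorem{Assumption}{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LP}{\widehat d_{\mathrm{LP}}}
\newcommand{\LW}{\widehat d_{\mathrm{LW}}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\begin{frontmatter}

\title{Limit Theorems for Log-Periodogram and Local Whittle Estimators under Nonlinear Transformations of Long-Memory Gaussian Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
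This paper determines the limit laws of the log-periodogram and local Whittle estimators of the memory parameter $d$ of a long-memory sequence $\Phi(X_t)$, where $X$ is Gaussian and $\Phi$ is only square integrable. The number $m$ of frequencies is assumed to grow more slowly than an explicit power of the sample size. When the Hermite rank $q$ of $\Phi$ is at least two, both estimators converge at the rate $m^{(1-2d)/q}$ to the same multiple of a Rosenblatt variable, and the usual confidence intervals have asymptotic coverage zero. When $q=1$, the log-periodogram estimator keeps its normal limit at the rate $m^{1/2}$. We also prove that it is consistent for every rank and every power bandwidth, and we obtain a consistent estimator of $q$.
\end{abstract}

\begin{keyword}
anti-concentration; Hermite rank; local Whittle estimator; log-periodogram regression; long-range dependence; non-central limit theorems; Wiener chaos.
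\MSC[2020] Primary 62M15, 60F05; Secondary 60G18, 60H07.
\end{keyword}

\end{frontmatter}

\section{Introduction}

This paper studies the two standard semiparametric estimators of long memory when the observations are a nonlinear transformation $Y_t=\Phi(X_t)$ of a stationary Gaussian sequence. Both estimators fit a power law $\lambda^{-2d}$ to the periodogram at the lowest $m$ Fourier frequencies. The log-periodogram estimator of Geweke and Porter-Hudak \cite{GPH} uses least squares on a logarithmic scale, and the local Whittle estimator of K\"unsch \cite{Kunsch} maximizes a local Gaussian likelihood. For Gaussian data they are asymptotically normal at the rate $m^{1/2}$, with variances $\pi^2/24$ and $1/4$, respectively \cite{HDB,RobinsonA,RobinsonB}.

Extensions of this theory cover linear processes \cite{FMS,RobinsonB,Velasco}, Gaussian signals with additive noise \cite{DeoHurvich}, and fractionally integrated nonlinear processes with short-memory inputs \cite{ShaoWu}. Less is known about $\Phi(X_t)$, the basic model in the theory of non-central limit theorems \cite{DM,Taqqu}. The closest result is due to Dalla, Giraitis and Hidalgo \cite{DGH}. They proved consistency of the local Whittle estimator for this model, with bounds on its rate, and a central limit theorem in special cases. To our knowledge, its limit law for Hermite rank $q\geq2$ has remained open. For the log-periodogram estimator and a general $\Phi$, we know of no proof even of consistency. The difficulty is that the logarithm is applied to each periodogram ordinate before averaging, while the ordinates are dependent and non-Gaussian, and may vanish with positive probability.

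Our main results answer these questions whenever $Y$ has long memory. In Theorem \ref{thm:nc}, we show that for $q\geq2$ both estimators converge at the rate $m^{(1-2d)/q}$ and that their normalized errors have the same Rosenblatt limit. In Theorem \ref{thm:clt}, we show that for $q=1$ the log-periodogram estimator has the same limit as for Gaussian data. No smoothness of $\Phi$ and no moment beyond the second is required, and the periodogram is not tapered, pooled or trimmed. The limit laws require an upper bound on the bandwidth, which we do not claim to be optimal.

Rosenblatt limits are known for estimators built from quadratic statistics. These include wavelet estimators \cite{BT1,CRTT}, quadratic variations of Hermite processes \cite{CTV}, and parametric Whittle estimators \cite{BT2,GT}. The dominance of the second chaos in our Lemma \ref{lem:quad} is the Fourier counterpart of those findings. They do not apply to an average of logarithms, which has infinitely many chaos components.

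Our starting point is the work of Liu \cite{Liu} on the squared modulus of the analytic wavelet transform of a process in the second Wiener chaos. There, the squared modulus is expanded into Wiener chaoses and realized on the same white noise as its scaling limit. An anti-concentration inequality then converts the $L^2$ distance between the kernels into an estimate for a discontinuous functional, following Anh, Leonenko, Olenko and Vaskovych \cite{ALOV}. We apply this scheme to $m$ periodogram ordinates at once, with the logarithm as the singular functional. Two further ingredients are needed. One is a lower bound for the periodogram that holds for nonpolynomial $\Phi$. The other is an Edgeworth estimate for pairs of ordinates, which allows $\log x$ to be replaced by $x$. Edgeworth expansions were used for this purpose for linear processes in \cite{FMS,Velasco}. Ours is based on the cumulant bounds of \cite{BBNP} and the superconvergence theorem of \cite{HMP}.

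Section \ref{sec:pre} introduces the estimators, the model and the coupling. Section \ref{sec:main} presents the theorems and the key lemmas, and Section \ref{sec:con} discusses their scope. Section \ref{sec:proofs} contains the proofs. The appendices collect the cited facts about Wiener chaos and prove the lower bound for the periodogram.

\section{Preliminaries}\label{sec:pre}

We write $a\lesssim b$ when $a\leq Cb$ with $C$ independent of the sample size, the bandwidth and the frequency indices. We also write $\br{l}=1+|l|$ and $\omega_l=2\pi l$.

\subsection{Log-periodogram and local Whittle estimators}

Given $Y_0,\dots,Y_{n-1}$ and a bandwidth $m<n/2$, define for $1\leq j\leq m$
\[
\lambda_j=\frac{2\pi j}{n},\qquad
\mathcal I_j=\frac1{2\pi n}\Big|\sum_{t=0}^{n-1}Y_te^{-it\lambda_j}\Big|^2,\qquad
\nu_j=\log j-\frac1m\sum_{k=1}^m\log k .
\]
The two estimators are
\[
\LP=-\frac{\sum_{j=1}^m\nu_j\log\mathcal I_j}{2\sum_{j=1}^m\nu_j^2},
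\qquad
\LW=\operatorname*{arg\,min}_{|x|\leq1/2}\ \sum_{j=1}^m e^{2x\nu_j}\mathcal I_j .
\]
The last sum is a monotone transformation of the objective function in \cite{RobinsonB}. If some $\mathcal I_j$ vanishes, we set both estimators equal to zero. By Stirling's formula,
\begin{equation}\label{eq:nu}
\nu_j=1+\log\frac jm+O\Big(\frac{\log m}{m}\Big),\qquad \sum_{j=1}^m\nu_j=0,\qquad \frac1m\sum_{j=1}^m\nu_j^2\to1 .
\end{equation}

\subsection{Nonlinear functionals of stationary Gaussian processes}

For $0<\alpha<1$, let
\[
g_\alpha(x)=c_\alpha|x|^{\alpha-1},\qquad c_\alpha=\big[2\Gamma(\alpha)\cos(\pi\alpha/2)\big]^{-1}.
\]
This is the spectral density of the covariance $|t|^{-\alpha}$, and $g_\alpha*g_{\alpha'}=g_{\alpha+\alpha'}$ when $\alpha+\alpha'<1$. Let $H_k$ be the monic Hermite polynomials.

\begin{Assumption}\label{ass}
The sequence $X$ is centered, stationary and Gaussian, with unit variance and spectral density $f=g_\beta h$ on $[-\pi,\pi]$, where $0<\beta<1$. The function $h$ is bounded and bounded away from zero, and $|h(\lambda)-h(0)|\lesssim|\lambda|^\rho$ for some $\rho>0$. The observations are $Y_t=\Phi(X_t)$, where $\E\Phi(X_0)^2<\infty$ and
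\[
\Phi=b_0+\sum_{k\geq q}b_kH_k,\qquad q\geq1,\qquad b_q\neq0,\qquad \theta:=q\beta<1 .
\]
\end{Assumption}

The integer $q$ is the Hermite rank of $\Phi$, and the memory parameter of $Y$ is $d=(1-\theta)/2\in(0,1/2)$. Thus $\beta=(1-2d)/q$, and $\beta<1/2$ whenever $q\geq2$. Let $q_1$ be the smallest $k>q$ with $b_k\neq0$, with $q_1=\infty$ if there is none. Throughout, we fix $\gamma>0$ such that
\begin{equation}\label{eq:gamma}
\gamma\leq2\rho,\qquad \gamma\leq(q_1-q)\beta,\qquad \gamma<1-\theta,
\end{equation}
and we put
\[
\varepsilon_n=(m/n)^{\gamma/2}\log^2n .
\]

\begin{Example}\label{ex}
A Gaussian fractionally integrated noise has spectral density proportional to $|1-e^{i\lambda}|^{\beta-1}$ and satisfies the conditions on $X$ with $\rho=2$. For $\Phi(x)=|x|$, we have $q=2$ and $q_1=4$. If $\beta<1/4$, we may then take $\gamma=2\beta$.
\end{Example}

\subsection{Fourier coefficients of Hermite processes}

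Let $W$ be a Hermitian complex Gaussian white noise on $\R$. Let $I_s$ be its multiple Wiener--It\^o integral of order $s$, extended complex-linearly to $L^2(\R^s)$ \cite{Major}. For an integer $s\geq1$ with $s\beta<1$, define $J_s:L^2(0,1)\to L^2(\R^s)$ by
\[
(J_s\varphi)(x_1,\dots,x_s)=\prod_{i=1}^s\sqrt{g_\beta(x_i)}\int_0^1\varphi(t)e^{it(x_1+\dots+x_s)}dt .
\]
For $0\leq\alpha<1$, let $T_\alpha$ be the positive operator on $L^2(0,1)$ with kernel $|t-u|^{-\alpha}$. Then $J_s^*J_s=T_{s\beta}$. We use the basis $e_l(t)=e^{i\omega_lt}$, $l\in\mathbb Z$, and write $T_\alpha(l,k)=\langle T_\alpha e_k,e_l\rangle$. The symbol $\diag(\cdot)$ denotes an operator that is diagonal in this basis.

\begin{Lemma}\label{lem:T}
For $0<\alpha<1$, the following estimates hold:
\begin{align}
T_\alpha(l,l)&=2\pi g_\alpha(\omega_l)\big(1+O(1/|l|)\big), && l\neq0,\label{eq:Tdiag}\\
|T_\alpha(l,k)|&\lesssim\br{l}^{\alpha-1}\br{k}^{-1}, && l\neq k,\ |l|\leq|k|,\label{eq:Toff}\\
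T_\alpha&\leq C\diag\big(\br{l}^{\alpha-1}\big).\label{eq:Top}
\end{align}
\end{Lemma}

Up to a constant, $I_q(J_q1_{[0,t]})$ is the Hermite process of order $q$. Its normalized Fourier coefficients are
\[
\zeta_j=a_jI_q(J_qe_{-j}),\qquad a_j=\big[2\pi\,q!\,g_\theta(\omega_j)\big]^{-1/2}\asymp j^{(1-\theta)/2},\qquad j\geq1 .
\]
When $\beta<1/2$, we also define the Rosenblatt variable
\[
R=I_2(J_2e_0),\qquad \E R^2=\frac{2}{(1-\beta)(1-2\beta)} .
\]

We identify a kernel $K\in L^2(\R^s\times\R^r)$ with the Hilbert--Schmidt operator $v\mapsto\int K(\cdot,y)v(-y)dy$. Contractions of symmetric kernels then become compositions. For $r+s=q$ and $r,s\geq1$, the kernel $J_qe_{-j}$ corresponds to $J_sM_jJ_r^*$, where $M_j$ is multiplication by $e_{-j}$. Since $\overline{\zeta_j}=a_jI_q(J_qe_j)$, the product formula \cite{Major} gives
\begin{equation}\label{eq:chaos}
|\zeta_j|^2=\E|\zeta_j|^2+a_j^2\sum_{r=0}^{q-1}r!\binom qr^2I_{2(q-r)}\big(J_{q-r}M_jT_{r\beta}M_j^*J_{q-r}^*\big).
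\end{equation}
In the same notation, $R=I_2(J_1J_1^*)$.

Extend $h$ by zero outside $[-\pi,\pi]$. For each $n$, we realize the Gaussian sequence on the noise $W$ as
\begin{equation}\label{eq:coupling}
X_t=n^{-\beta/2}\int_\R e^{itx/n}\sqrt{g_\beta(x)h(x/n)}\,W(dx).
\end{equation}
A change of variable shows that this sequence has spectral density $f$. Define
\[
\zeta_{j,n}=\frac{a_j}{b_q\,h(0)^{q/2}\,n^{1-\theta/2}}\sum_{t=0}^{n-1}Y_te^{-it\lambda_j}.
\]
For a constant $C_n>0$ that does not depend on $j$, we have the identity
\begin{equation}\label{eq:per}
\mathcal I_j=C_n\,j^{-2d}\,|\zeta_{j,n}|^2 .
\end{equation}

\begin{Lemma}\label{lem:coupling}
Under Assumption \ref{ass}, $\E|\zeta_{j,n}-\zeta_j|^2\lesssim(j/n)^\gamma$ for $1\leq j\leq n/4$.
\end{Lemma}

Lemmas \ref{lem:T} and \ref{lem:coupling} are proved in Sections \ref{sec:pT} and \ref{sec:pcoupling}.

\section{Main results}\label{sec:main}

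The asymptotic behavior of the estimators changes between Hermite ranks one and two. In both cases $m=m(n)\to\infty$ as $n\to\infty$. Expansions in probability refer to the realization \eqref{eq:coupling}. The conclusions about consistency and limit laws do not depend on this choice.

\subsection{Non-central limit theorems}

\begin{Theorem}\label{thm:nc}
Suppose that Assumption \ref{ass} holds with $q\geq2$ and that $\varepsilon_n\to0$. Then, for $\widehat d=\LP$ and for $\widehat d=\LW$,
\begin{equation}\label{eq:main}
\widehat d-d=A_{q,\beta}\,m^{-\beta}R+o_P(m^{-\beta})+O_P(\varepsilon_n),
\end{equation}
where
\[
A_{q,\beta}=\frac{q\beta}{2(2\pi)^\beta(1-\beta)^2}\cdot
\frac{\Gamma(\theta)\cos(\pi\theta/2)}{\Gamma(\theta-\beta)\cos(\pi(\theta-\beta)/2)}>0 .
\]
In particular, both estimators are consistent. If $m^\beta\varepsilon_n\to0$, then
\[
m^{\beta}\big(\LP-d,\ \LW-d\big)\ \Longrightarrow\ A_{q,\beta}\,(R,R).
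\]
\end{Theorem}

\begin{Remark}
For $m=\lfloor n^a\rfloor$, consistency holds for every $a\in(0,1)$, and the limit law holds for $a<\gamma/(\gamma+2\beta)$. In Example \ref{ex} with $\beta<1/4$, this means $a<1/2$. Since $\beta<1/2$ and $R\neq0$ almost surely, the coverage probability of any interval $\widehat d\pm Cm^{-1/2}$ tends to zero for these bandwidths. Moreover, the two estimators are asymptotically equivalent, so the efficiency advantage of $\LW$ in the Gaussian case disappears.
\end{Remark}

The proof of Theorem \ref{thm:nc}, in Section \ref{sec:pnc}, rests on three lemmas. The first describes the array $(\zeta_j)$. We write $\kappa_s$ for the cumulant of order $s$, and
\[
V_{j,k}=\sqrt2\,(\operatorname{Re}\zeta_j,\operatorname{Im}\zeta_j,\operatorname{Re}\zeta_k,\operatorname{Im}\zeta_k).
\]

\begin{Lemma}\label{lem:quad}
\textup{(i)} For $q\geq1$, $1\leq j<k$ and every unit vector $u\in\R^4$,
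\[
|\Var(u\cdot V_{j,k})-1|\lesssim j^{-1},\qquad \kappa_4(u\cdot V_{j,k})\lesssim j^{-2\beta}.
\]
\textup{(ii)} For $q\geq2$, as $m\to\infty$,
\[
m^{\beta-1}\sum_{j=1}^m\nu_j|\zeta_j|^2\to-2A_{q,\beta}R
\quad\text{and}\quad
\frac1m\sum_{j=1}^m\nu_j^2|\zeta_j|^2\to1\qquad\text{in }L^2 .
\]
\end{Lemma}

The second lemma removes the logarithm. Let $\gamma_E$ be Euler's constant, and define
\[
\psi(x)=\log\frac{|x|^2}{2}-\frac{|x|^2}{2}+1+\gamma_E,\qquad x\in\R^2\setminus\{0\}.
\]

\begin{Lemma}\label{lem:edge}
For each $q\geq2$, there are constants $\eta_0,C>0$ with the following property. Let $V=(V',V'')\in\R^2\times\R^2$ have its coordinates in the $q$th Wiener chaos. Suppose that, for some $0<\eta\leq\eta_0$ and all unit vectors $u\in\R^4$,
\[
|\Var(u\cdot V)-1|\leq\eta,\qquad\kappa_4(u\cdot V)\leq\eta^2 .
\]
Then $V'$ and $V''$ have densities bounded by $C$, and
\[
\big|\E[\psi(V')\psi(V'')]\big|\leq C\eta^{9/4}.
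\]
\end{Lemma}

\begin{Remark}
It is essential that the exponent $9/4$ exceeds two. We will take $\eta\asymp j^{-\beta}$, and the variance of the main term in \eqref{eq:main} is of order $m^{-2\beta}$. An approximation of the density of $V$ with an error of the order of its cumulants, for which optimal rates are given in \cite{CCL}, would therefore be too coarse.
\end{Remark}

The third lemma transfers the logarithms from the limiting array to the data.

\begin{Lemma}\label{lem:transfer}
Under Assumption \ref{ass}, for every $q\geq1$, if $\varepsilon_n\to0$, then
\[
\frac1m\sum_{j=1}^m\nu_j\big(\log|\zeta_{j,n}|^2-\log|\zeta_j|^2\big)=O_P\Big(\varepsilon_n+\frac{\log m}{m}\Big).
\]
\end{Lemma}

\subsection{Central limit theorems}

For Hermite rank one, the variables $\zeta_j$ are Gaussian, and Lemma \ref{lem:transfer} reduces the problem to the known Gaussian case.

\begin{Theorem}\label{thm:clt}
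Suppose that Assumption \ref{ass} holds with $q=1$ and that $\varepsilon_n\to0$. Then $\LP-d=O_P(m^{-1/2}+\varepsilon_n)$. If $m^{1/2}\varepsilon_n\to0$, then
\[
m^{1/2}\big(\LP-d\big)\ \Longrightarrow\ N(0,\pi^2/24).
\]
\end{Theorem}

A test of $q=1$ against $q>1$ was proposed in \cite{BMG}; see \cite{BaiTaqqu} for the role of the rank in inference. Because the variable $R$ in \eqref{eq:main} is the same for all bandwidths, our theorems identify the value of $q$ from the observations alone.

\begin{Corollary}\label{cor}
Let $m=\lfloor\exp\sqrt{\log n}\rfloor$, let $\LP(k)$ denote the estimator with bandwidth $k$, and put
\[
E_1=\LP(m)-\LP(2m),\qquad E_2=\LP(2m)-\LP(4m).
\]
Set $\widehat q=1$ if $|E_1|\leq m^{-1/2}\log m$. Otherwise, let $\widehat q$ be an integer nearest to $(1-2\LP(m))/\log_2|E_1/E_2|$, with any convention when this ratio is undefined. Under Assumption \ref{ass}, $\PP(\widehat q=q)\to1$.
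\end{Corollary}

\section{Concluding remarks}\label{sec:con}

For $q\geq2$, the second chaos component of the $j$th normalized periodogram ordinate behaves in weighted averages like a positive multiple of $j^{-\beta}R$. The variable $R$ is shared by all frequencies, so averaging does not remove it, and both estimators read it as a change of slope. For $q=1$, this term is absent and the Gaussian theory persists.

Two questions are not settled here. First, the condition $m^\beta\varepsilon_n\to0$ comes from an $L^2$ coupling, which ignores cancellation between frequencies. The limit law may hold for larger bandwidths. Second, we have not treated $q\beta\geq1$, where the partial sums of $Y$ no longer converge to a Hermite process.

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Lemma \ref{lem:T}}\label{sec:pT}

Let $S_l=\int_0^1v^{-\alpha}\sin(\omega_lv)dv$, so that $S_{-l}=-S_l$. Splitting the unit square along its diagonal gives
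\[
T_\alpha(l,l)=2\int_0^1(1-v)v^{-\alpha}\cos(\omega_lv)dv,\qquad
T_\alpha(l,k)=\frac{S_l-S_k}{\pi(k-l)}\quad(l\neq k).
\]
Let $l\geq1$. Since $\sin\omega_l=0$ and $\cos\omega_l=1$, integration by parts yields
\[
\int_1^\infty v^{-\alpha}\cos(\omega_lv)dv=O(l^{-2}),\qquad
\int_1^\infty v^{-\alpha}\sin(\omega_lv)dv=\omega_l^{-1}+O(l^{-2}).
\]
The corresponding integrals over $(0,\infty)$ equal $\pi g_\alpha(\omega_l)$ and a constant times $l^{\alpha-1}$. Hence
\[
|S_l|\lesssim l^{\alpha-1},\qquad |S_{l+1}-S_l|\lesssim l^{\alpha-2}.
\]
Together with $\int_0^1v^{1-\alpha}\cos(\omega_lv)dv=-(1-\alpha)S_l/\omega_l$, this proves \eqref{eq:Tdiag}. The bound on $S_l$ gives \eqref{eq:Toff} when $|k-l|\geq|k|/2$, and the bound on its differences gives \eqref{eq:Toff} otherwise.

For \eqref{eq:Top}, consider the symmetric matrix $N(l,k)=|T_\alpha(l,k)|(\br l\br k)^{(1-\alpha)/2}$. Its diagonal is bounded. Its other entries satisfy $N(l,k)\lesssim\br l^{(\alpha-1)/2}\br k^{-(1+\alpha)/2}$ for $|l|\leq|k|$. Summing separately over $|l|\leq|k|$ and $|l|>|k|$, we get
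\[
\sum_lN(l,k)\br l^{-1/2}\lesssim\br k^{-1/2}.
\]
By Schur's test, $N$ is bounded on $\ell^2(\mathbb Z)$, which implies \eqref{eq:Top}.

\subsection{Proof of Lemma \ref{lem:coupling}}\label{sec:pcoupling}

Define
\[
\Delta(v)=\frac{e^{iv}-1}{iv},\qquad
\Delta_n(v)=\frac1n\sum_{t=0}^{n-1}e^{itv/n}=\frac{e^{iv}-1}{n(e^{iv/n}-1)} .
\]
By Lemma \ref{lem:T}, for $0<\alpha<1$,
\begin{equation}\label{eq:fejer}
\int_\R|\Delta(u-\omega_l)|^2g_\alpha(u)du=T_\alpha(l,l)\lesssim\br l^{\alpha-1}.
\end{equation}
The constant $b_0$ does not contribute to $\zeta_{j,n}$. We treat the remaining terms in two groups.

\medskip\noindent{$\bullet$ \it The term $b_qH_q$}: Write $u=x_1+\dots+x_q$ and
\[
G(x)=\prod_{i=1}^q\sqrt{g_\beta(x_i)},\qquad P_n(x)=\prod_{i=1}^q\sqrt{h(x_i/n)/h(0)} .
\]
By It\^o's formula for $H_q(X_t)$, the contribution of this term to $\zeta_{j,n}$ is $a_jI_q(\Delta_n(u-\omega_j)P_nG)$. On the other hand, $\zeta_j=a_jI_q(\Delta(u-\omega_j)G)$. The difference of the two kernels, without the factor $a_j$, is
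\begin{equation}\label{eq:split}
\Delta(u-\omega_j)(P_n-1)G+(\Delta_n-\Delta)(u-\omega_j)P_nG .
\end{equation}
Since $\gamma\leq2\rho$ and $h$ is bounded, $|P_n-1|^2\lesssim\sum_i|x_i/n|^\gamma$ on all of $\R^q$. The function $|x|^\gamma g_\beta(x)$ is a multiple of $g_{\beta+\gamma}(x)$, and $\theta+\gamma<1$. By \eqref{eq:fejer}, the first term in \eqref{eq:split} has squared norm $O(n^{-\gamma}j^{\theta+\gamma-1})$.

On the support of $P_n$, we have $|u|\leq q\pi n$. The function
\[
y\mapsto\frac1{e^{iy}-1}-\sum_{|p|\leq q}\frac1{i(y-2\pi p)}
\]
is bounded on $|y|\leq(q+1)\pi$, because its poles there cancel. Therefore
\[
|\Delta_n(v)-\Delta(v)|\lesssim\frac1n+\sum_{1\leq|p|\leq q}|\Delta(v-2\pi np)|,\qquad|v|\leq(q+1)\pi n .
\]
By \eqref{eq:fejer}, the second term in \eqref{eq:split} has squared norm $O(n^{\theta-2}+n^{\theta-1})$. After multiplication by $a_j^2\asymp j^{1-\theta}$, both bounds are $O((j/n)^\gamma)$.

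\medskip\noindent{$\bullet$ \it The terms of higher order}: The sequence $\sum_{k\geq q_1}b_kH_k(X_t)$ has spectral density $f_1=\sum_{k\geq q_1}b_k^2k!\,f^{*k}$, where the convolutions are taken on the circle. For $k\geq q_1$, condition \eqref{eq:gamma} gives $f(\lambda)\lesssim|\lambda|^{(\theta+\gamma)/k-1}$. Hence $f^{*k}(\lambda)\leq C_k|\lambda|^{\theta+\gamma-1}$ on $[-\pi,\pi]$.

Since $f\in L^p$ for some $p>1$, Young's inequality shows that some $f^{*k_0}$ is bounded. Since $\int f=1$, we have $\|f^{*k}\|_\infty\leq\|f^{*k_0}\|_\infty$ for $k\geq k_0$. As $\sum b_k^2k!<\infty$, it follows that $f_1\lesssim g_{\theta+\gamma}$.

For $|v|\leq3\pi n/2$, we have $|\Delta_n(v)|\lesssim|\Delta(v)|$. The contribution of these terms to $\zeta_{j,n}$ thus has second moment at most a constant times
\[
a_j^2n^{\theta}\int_{-\pi}^\pi|\Delta_n(n\lambda-\omega_j)|^2f_1(\lambda)d\lambda
\lesssim j^{1-\theta}n^{-\gamma}T_{\theta+\gamma}(j,j)\lesssim(j/n)^\gamma .
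\]

\subsection{Proof of Lemma \ref{lem:quad}}

We first record an operator inequality. If $B$ is bounded and self-adjoint on $L^2(0,1)$, $\pm B\leq D:=\diag(w_l)$, and $1\leq s\leq q$, then
\begin{equation}\label{eq:HS}
\|J_sBJ_s^*\|_{\HS}^2\lesssim\sum_lw_l^2\br l^{2s\beta-2}.
\end{equation}
Indeed, $\pm P\leq Q$ implies $\|P\|_{\HS}\leq\|Q\|_{\HS}$, because $\tr Q^2-\tr P^2=\tr[(Q-P)(Q+P)]\geq0$. Consequently,
\[
\|J_sBJ_s^*\|_{\HS}\leq\|J_sDJ_s^*\|_{\HS}=\|D^{1/2}T_{s\beta}D^{1/2}\|_{\HS}.
\]
A second application of the same principle, with \eqref{eq:Top}, gives \eqref{eq:HS}. We also note that \eqref{eq:Top} implies
\begin{equation}\label{eq:shift}
0\leq M_jT_{r\beta}M_j^*\leq C\diag\big(\br{l+j}^{r\beta-1}\big),\qquad1\leq r\leq q .
\end{equation}

\medskip\noindent{$\bullet$ \it Part \textup{(i)}}: By the isometry property,
\[
\E\zeta_j\overline{\zeta_k}=q!\,a_ja_kT_\theta(-k,-j),\qquad \E\zeta_j\zeta_k=q!\,a_ja_kT_\theta(k,-j).
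\]
Lemma \ref{lem:T} gives $\E|\zeta_j|^2=1+O(1/j)$. It also gives $\E\zeta_j\overline{\zeta_k}=O(1/j)$ for $j<k$ and $\E\zeta_j\zeta_k=O(1/j)$ for $j\leq k$. This proves the variance estimate.

The fourth cumulant is zero when $q=1$. Let $q\geq2$, $r+s=q$ and $r,s\geq1$. By \eqref{eq:HS} and \eqref{eq:shift}, the fourth power of the Schatten $4$-norm of $a_jJ_sM_jJ_r^*$ is
\[
a_j^4\|J_sM_jT_{r\beta}M_j^*J_s^*\|_{\HS}^2\lesssim j^{2-2\theta}\sum_l\br l^{2s\beta-2}\br{l+j}^{2r\beta-2}.
\]
Since $2\beta<1$, the terms with $|l|\leq j/2$ sum to at most a constant times
\[
j^{2r\beta-2}\,j^{2(s-1)\beta}\sum_l\br l^{2\beta-2}\lesssim j^{2\theta-2-2\beta}.
\]
The terms with $|l+j|\leq j/2$ satisfy the same bound, and the others sum to $O(j^{2\theta-3})$. The fourth power of the Schatten norm is therefore $O(j^{-2\beta})$. The same holds for the kernel of $\overline{\zeta_j}$. The cumulant estimate follows from the triangle inequality for this norm and (F2) in \ref{app:chaos}.

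\medskip\noindent{$\bullet$ \it Part \textup{(ii)}, upper bounds}: Let $\mu_j$ be either $\nu_j$ or $\nu_j^2$. By \eqref{eq:nu}, $|\mu_j|a_j^2\lesssim m^{1-\theta}$ and $\sum_j\mu_j^2\lesssim m$. Moreover,
\[
\E\Big[\frac1m\sum_j\mu_j|\zeta_j|^2\Big]=\frac1m\sum_j\mu_j+O\Big(\frac{\log^3m}{m}\Big).
\]
By \eqref{eq:chaos}, the component of $m^{-1}\sum_j\mu_j|\zeta_j|^2$ in the chaos of order $2s$, where $s=q-r$, is
\[
r!\binom qr^2I_{2s}(J_sB_rJ_s^*),\qquad B_r=\frac1m\sum_{j=1}^m\mu_ja_j^2M_jT_{r\beta}M_j^* .
\]
For $r=0$, the operator $M_jT_0M_j^*$ is the projection onto $e_{-j}$. Hence \eqref{eq:HS} gives
\[
\|J_qB_0J_q^*\|_{\HS}^2\lesssim m^{-2}\sum_j\mu_j^2\lesssim m^{-1}.
\]
For $1\leq r\leq q-1$, summing \eqref{eq:shift} over $j$ yields
\begin{equation}\label{eq:Br}
\pm B_r\leq Cm^{-s\beta}\diag\big((1+|l|/m)^{r\beta-1}\big).
\end{equation}
Splitting the sum in \eqref{eq:HS} at $|l|=m$, we obtain
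\[
\|J_sB_rJ_s^*\|_{\HS}^2\lesssim m^{-2s\beta}+m^{-1}\log m .
\]
Thus the total variance tends to zero, which proves the second assertion of (ii). For $\mu_j=\nu_j$, the mean and all components with $s\geq2$ are $o(m^{-\beta})$ in $L^2$.

\medskip\noindent{$\bullet$ \it Part \textup{(ii)}, the second chaos}: Let $\mu_j=\nu_j$. By \eqref{eq:Br}, the operators $m^\beta B_{q-1}$ are uniformly bounded. For fixed $l$ and $k$, Lemma \ref{lem:T} gives
\[
a_j^2\,T_{\theta-\beta}(l+j,k+j)=\frac{c_{\theta-\beta}}{q!\,c_\theta}(2\pi j)^{-\beta}1_{\{l=k\}}+O(j^{-\beta-1}).
\]
By \eqref{eq:nu},
\[
m^{\beta-1}\sum_{j=1}^m\nu_jj^{-\beta}\to\int_0^1(1+\log x)x^{-\beta}dx=-\frac{\beta}{(1-\beta)^2},
\]
while $m^{\beta-1}\sum_j|\nu_j|j^{-\beta-1}\to0$. Since $(q-1)!\,q^2=q\cdot q!$, the operators $(q-1)!\,q^2m^\beta B_{q-1}$ converge weakly to
\[
-\frac{q\beta\,c_{\theta-\beta}}{(2\pi)^\beta(1-\beta)^2c_\theta}\,\mathrm{Id}=-2A_{q,\beta}\,\mathrm{Id}.
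\]
The operator $T_\beta=J_1^*J_1$ is Hilbert--Schmidt because $2\beta<1$. Hence $J_1$ is a limit of finite-rank operators in the Schatten $4$-norm. Together with $\|PBQ\|_{\HS}\leq\|P\|_4\|B\|\|Q\|_4$, this shows that
\[
(q-1)!\,q^2m^\beta J_1B_{q-1}J_1^*\to-2A_{q,\beta}J_1J_1^*
\]
in the Hilbert--Schmidt norm. Applying $I_2$ completes the proof.

\subsection{Proof of Lemma \ref{lem:edge}}

All constants in this proof depend only on $q$. Put $\delta=1/68$ and $\phi(\xi)=\E e^{i\xi\cdot V}$. If $\eta_0$ is small enough, then (F4), applied in each direction, gives
\begin{equation}\label{eq:decay}
|\phi(\xi)|\lesssim(1+|\xi|)^{-174},\qquad\xi\in\R^4 .
\end{equation}
By Fourier inversion, $V$, $V'$ and $V''$ have bounded densities. With the moment bounds in (F1), it follows that $\psi(V')$ and $\psi(V'')$ are bounded in $L^4$.

\medskip\noindent{$\bullet$ \it Expansion of the characteristic function}: Fix a unit vector $u$, and let
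\[
F=u\cdot V,\qquad\chi(t)=\E e^{itF},\qquad\Lambda(t)=\sum_{s=2}^4\kappa_s(F)\frac{(it)^s}{s!}.
\]
By (F3), $\chi'(t)=\Lambda'(t)\chi(t)+O(\eta^{5/2}t^4)$. For $0\leq t'\leq t\leq\eta^{-\delta}$, we have $\operatorname{Re}(\Lambda(t)-\Lambda(t'))\leq\eta^2t^4\leq1$. Solving the differential equation gives $\chi(t)=e^{\Lambda(t)}+O(\eta^{5/2}t^5)$ in this range. In other words, for $|\xi|\leq\eta^{-\delta}$,
\[
\phi(\xi)=\exp\big(-|\xi|^2/2+p_2(\xi)+p_3(\xi)+p_4(\xi)\big)+O(\eta^{5/2}|\xi|^5),
\]
where
\[
p_2=\frac{|\xi|^2-\Var(\xi\cdot V)}2,\qquad p_3=-\frac{i\kappa_3(\xi\cdot V)}6,\qquad p_4=\frac{\kappa_4(\xi\cdot V)}{24}.
\]
These are polynomials in $\xi$ of degrees at most $2$, $3$ and $4$. By the hypotheses and (F2), they are $O(\eta|\xi|^2)$, $O(\eta|\xi|^3)$ and $O(\eta^2|\xi|^4)$, respectively. The polynomial
\[
P=1+p_2+p_3+p_4+\tfrac12(p_2+p_3)^2
\]
has degree at most six and bounded coefficients. In the same range of $\xi$, it differs from $e^{p_2+p_3+p_4}$ by $O(\eta^3(1+|\xi|)^{12})$. Thus
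\[
\big|\phi(\xi)-e^{-|\xi|^2/2}P(\xi)\big|\lesssim\eta^{5/2}(1+|\xi|)^5,\qquad|\xi|\leq\eta^{-\delta}.
\]
By \eqref{eq:decay}, the integral of the left-hand side over $|\xi|>\eta^{-\delta}$ is $O(\eta^{170\delta})=O(\eta^{5/2})$. Fourier inversion now shows that the density $p$ of $V$ satisfies
\begin{equation}\label{eq:dens}
\sup_{x\in\R^4}\big|p(x)-\widetilde P(x)e^{-|x|^2/2}\big|\lesssim\eta^{5/2-9\delta},
\end{equation}
where $\widetilde P$ is a polynomial of degree at most six with bounded coefficients.

\medskip\noindent{$\bullet$ \it Cancellation}: Under the standard Gaussian measure on $\R^2$, the variable $\mathcal E=|x|^2/2$ is standard exponential. Since $\E\log\mathcal E=-\gamma_E$ and $\E[\mathcal E\log\mathcal E]=1-\gamma_E$, the function $\psi$ is orthogonal to $1$ and to $|x|^2$. Being radial, it is orthogonal to every polynomial of degree at most three.

Write $x=(x',x'')$ and $\Psi(x)=\psi(x')\psi(x'')$. Every monomial of $\widetilde P$ has degree at most three in $x'$ or in $x''$. Hence
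\[
\int_{\R^4}\Psi(x)\widetilde P(x)e^{-|x|^2/2}dx=0 .
\]
It remains to integrate $\Psi$ against the difference in \eqref{eq:dens}. The integral of $|\Psi|$ over $|x|\leq\eta^{-\delta}$ is $O(\eta^{-8\delta})$, so this region contributes $O(\eta^{5/2-17\delta})=O(\eta^{9/4})$. On the complement, the Gaussian term contributes $O(\eta^3)$, and the term with $p$ contributes at most
\[
\|\Psi(V)\|_2\,\PP(|V|>\eta^{-\delta})^{1/2}\lesssim\eta^3
\]
by Markov's inequality and (F1). This proves the lemma.

\subsection{Proof of Lemma \ref{lem:transfer}}

There is an index $j_0$ such that the variables $\zeta_j$, $j\geq j_0$, have uniformly bounded densities on $\mathbb C$. For $q=1$, this follows from Lemma \ref{lem:quad}(i) and Gaussianity. For $q\geq2$, it follows from Lemmas \ref{lem:quad}(i) and \ref{lem:edge}.

For each $j<j_0$, Lemma \ref{lem:coupling} gives $\zeta_{j,n}\to\zeta_j$ in probability, and $\zeta_j\neq0$ almost surely by (F1). These indices therefore contribute $O_P(m^{-1}\log m)$.

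Let $\Omega_n$ be the event that $|\zeta_j|$ and $|\zeta_{j,n}|$ belong to $[n^{-2},n^2]$ for all $j_0\leq j\leq m$. We claim that $\PP(\Omega_n)\to1$. The upper bounds follow from Markov's inequality. The lower bound for $|\zeta_j|$ follows from the density bound. The lower bound for $|\zeta_{j,n}|$ follows from Lemma \ref{lem:floor} in \ref{app:floor}, since the normalizing factor in the definition of $\zeta_{j,n}$ has modulus at least a constant times $n^{-1}$.

Put $v_j=|\zeta_{j,n}-\zeta_j|/|\zeta_j|$. On $\Omega_n$, the quantity $\big|\log|\zeta_{j,n}/\zeta_j|\big|$ is at most $2v_j$ if $v_j\leq1/2$, and is always at most $4\log n$. It is therefore at most $8v_j\log n$. By the Cauchy--Schwarz inequality, Lemma \ref{lem:coupling} and the density bound,
\[
\E[v_j1_{\Omega_n}]\lesssim(j/n)^{\gamma/2}\Big(\E\big[|\zeta_j|^{-2}1_{\{|\zeta_j|\geq n^{-2}\}}\big]\Big)^{1/2}\lesssim(m/n)^{\gamma/2}\sqrt{\log n}.
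\]
Since $\sum_j|\nu_j|\lesssim m$, the indices $j\geq j_0$ contribute $O_P(\varepsilon_n)$.

\subsection{Proof of Theorem \ref{thm:nc}}\label{sec:pnc}

Define
\[
Q_m=\frac1m\sum_{j=1}^m\nu_j|\zeta_j|^2,\qquad L_m=\frac1m\sum_{j=1}^m\nu_j\log|\zeta_j|^2 .
\]
By Lemma \ref{lem:quad}(ii), $Q_m=-2A_{q,\beta}m^{-\beta}R+o_P(m^{-\beta})$. By Lemma \ref{lem:floor}, all $\mathcal I_j$ with $j\leq m$ are positive with probability tending to one.

\medskip\noindent{$\bullet$ \it The log-periodogram estimator}: By \eqref{eq:nu}, \eqref{eq:per} and Lemma \ref{lem:transfer},
\begin{equation}\label{eq:LP}
\LP-d=-\frac{m}{2\sum_j\nu_j^2}\,L_m+O_P\Big(\varepsilon_n+\frac{\log m}m\Big).
\end{equation}
This step is valid for every $q\geq1$. Since $\sum_j\nu_j=0$,
\[
L_m-Q_m=\frac1m\sum_{j=1}^m\nu_j\psi_j,\qquad\psi_j=\psi(\sqrt2\operatorname{Re}\zeta_j,\sqrt2\operatorname{Im}\zeta_j).
\]
Choose $j_0$ so large that Lemma \ref{lem:edge} applies to $V_{j,k}$, with $\eta$ a fixed multiple of $j^{-\beta}$, whenever $j_0\leq j<k$. This is possible by Lemma \ref{lem:quad}(i). The indices $j<j_0$ contribute $O_P(m^{-1}\log m)$. For the others, $\E\psi_j^2\lesssim1$ and $|\E\psi_j\psi_k|\lesssim j^{-9\beta/4}$. Therefore
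\[
\E\Big[\Big(\frac1m\sum_{j=j_0}^m\nu_j\psi_j\Big)^2\Big]
\lesssim\frac1m+\frac{\log^2m}{m}\sum_{j=1}^mj^{-9\beta/4}
\lesssim m^{-\min(1,\,9\beta/4)}\log^3m .
\]
As $2\beta<1$, the right-hand side is $o(m^{-2\beta})$. Thus $L_m=Q_m+o_P(m^{-\beta})$, and \eqref{eq:LP} gives \eqref{eq:main} for $\LP$.

\medskip\noindent{$\bullet$ \it The local Whittle estimator}: By \eqref{eq:per}, the derivative of the convex objective function at $d+x$ is a positive multiple of the increasing function
\[
U(x)=\frac1m\sum_{j=1}^m\nu_je^{2x\nu_j}|\zeta_{j,n}|^2 .
\]
Lemma \ref{lem:coupling} implies $\E\big||\zeta_{j,n}|^2-|\zeta_j|^2\big|\lesssim(j/n)^{\gamma/2}$. Combining this with Lemma \ref{lem:quad}(ii), we get
\[
U(0)=Q_m+O_P(\varepsilon_n)=o_P(1),\qquad U'(0)=2+o_P(1).
\]
Since $e^{|\nu_j|/2}\lesssim(m/j)^{1/2}$,
\[
\E\sup_{|x|\leq1/4}|U''(x)|\lesssim\frac1m\sum_{j=1}^m|\nu_j|^3(m/j)^{1/2}\lesssim1 .
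\]
Hence, with probability tending to one, $U$ has a zero $\widehat x$, and $\widehat x=o_P(1)$. By the mean value theorem, $\widehat x=-U(0)(1+o_P(1))/2$. Because $d$ is an interior point of $[-1/2,1/2]$, we have $\LW=d+\widehat x$ with probability tending to one. This proves \eqref{eq:main} for $\LW$. The joint limit follows because the same $R$ appears in both expansions.

\subsection{Proof of Theorem \ref{thm:clt}}

By \eqref{eq:LP}, it suffices to show that $m^{1/2}L_m\Rightarrow N(0,\pi^2/6)$. The law of $L_m$ depends only on $\beta$ and $m$. We may therefore identify its limit using the sequence $X$ of Example \ref{ex}, the function $\Phi(x)=x$, and $n=m^a$. Here $a$ is a fixed integer so large that $m^{1/2}\varepsilon_n\to0$ and $a\geq2$.

Let $\widetilde d$ be the log-periodogram estimator with regressors $\log|1-e^{i\lambda_j}|$ in place of $\log j$. For Gaussian fractionally integrated noise, Hurvich, Deo and Brodsky \cite[Theorem 2]{HDB} prove that $m^{1/2}(\widetilde d-d)\Rightarrow N(0,\pi^2/24)$ whenever $m=o(n^{4/5})$ and $\log^2n=o(m)$. Both conditions hold here.

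The centered regressors differ from $\nu_j$ by $O((m/n)^2)$. By Lemma \ref{lem:floor} and Markov's inequality, $\max_{j\leq m}|\log\mathcal I_j|=O_P(\log n)$. Hence
\[
\widetilde d-\LP=O_P\big((m/n)^2\log n\big)=o_P(m^{-1/2}).
\]
Applying \eqref{eq:LP} to this particular model gives the required limit for $L_m$.

\subsection{Proof of Corollary \ref{cor}}

For the bandwidths $m$, $2m$ and $4m$, we have $m^{1/2}\varepsilon_n\to0$, whatever the value of $\gamma>0$. If $q=1$, Theorem \ref{thm:clt} gives $E_1=O_P(m^{-1/2})$, so $\PP(\widehat q=1)\to1$. If $q\geq2$, then \eqref{eq:main} gives
\[
m^\beta(E_1,E_2)\to A_{q,\beta}(1-2^{-\beta})R\,(1,2^{-\beta})
\]
in probability. Since $R\neq0$ almost surely and $\beta<1/2$, we have $|E_1|>m^{-1/2}\log m$ with probability tending to one. Moreover, $\log_2|E_1/E_2|\to\beta$ and $1-2\LP(m)\to q\beta$ in probability, which proves the claim.

\appendix

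\section{Facts about a fixed Wiener chaos}\label{app:chaos}

Let $F=I_q(K)$ be real-valued, with $K$ symmetric and $\E F^2=1$. The constants below do not depend on $K$. In (F2)--(F4), we assume $q\geq2$. We write $D$ for the Malliavin derivative and $L$ for the Ornstein--Uhlenbeck generator.

\begin{itemize}
\item[(F1)] Each moment of $F$ is bounded by a constant depending only on its order and on $q$ \cite[Chapter 2]{NP}. The Carbery--Wright inequality \cite{CW} gives $\PP(|F|\leq x)\lesssim x^{1/q}$.

\item[(F2)] We have
\[
\kappa_3(F)^2\lesssim\kappa_4(F)\lesssim\max_{1\leq r\leq q-1}\|K\otimes_rK\|^2 .
\]
Here $\|K\otimes_rK\|^2$ is the fourth power of the Schatten $4$-norm of $K$, viewed as an operator from $L^2(\R^r)$ to $L^2(\R^{q-r})$. The second inequality and the bound $\Var\|DF\|^2\lesssim\kappa_4(F)$ are in \cite[Lemma 5.2.4]{NP}. The first follows from this bound and $\kappa_3(F)=2q^{-1}\E[F\|DF\|^2]$.

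\item[(F3)] Let $\Gamma_0=F$ and $\Gamma_{s+1}=\langle DF,-DL^{-1}\Gamma_s\rangle$. Repeated integration by parts \cite[Chapter 8]{NP} gives
\[
\E[Fe^{itF}]=\sum_{s=1}^3\frac{\kappa_{s+1}(F)}{s!}(it)^s\,\E e^{itF}+t^4\,\E[\Gamma_4e^{itF}].
\]
By \cite[Proposition 4.3]{BBNP}, $\E|\Gamma_4|\lesssim\kappa_4(F)^{5/4}$.

\item[(F4)] For every integer $N\geq1$, there are $\delta_N,C_N>0$ such that $\kappa_4(F)\leq\delta_N$ implies $|\E e^{itF}|\leq C_N|t|^{-N}$ for all $t\neq0$.
\end{itemize}

To justify (F4), we use the theorem of Herry, Malicet and Poly \cite[Theorem 3]{HMP}. It states that if variables $F_k$ in the $q$th chaos converge in law to $N(0,1)$, then $\limsup_k\E\|DF_k\|^{-p}<\infty$ for every $p>0$. By the fourth moment theorem \cite[Theorem 5.2.7]{NP} and an argument by contradiction, for each $p$ the moment $\E\|DF\|^{-p}$ is uniformly bounded when $\kappa_4(F)$ is small enough. All Malliavin--Sobolev norms of $F$ are uniformly bounded as well. Integrating by parts $N$ times \cite[Section 2.1]{Nualart} yields (F4).

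\section{An anti-concentration inequality for the periodogram}\label{app:floor}

The Carbery--Wright inequality does not apply to a general $\Phi$. We use Esseen's Fourier method for concentration functions \cite{Esseen} instead.

\begin{Lemma}\label{lem:floor}
Let $Z_j=\sum_{t=0}^{n-1}Y_te^{-it\lambda_j}$. Under Assumption \ref{ass}, if $m/n\to0$, then
\[
\PP\Big(\min_{1\leq j\leq m}|Z_j|\leq1\Big)\to0 .
\]
\end{Lemma}

\begin{proof}
The statement concerns only the law of $X$. Since $\inf f>0$, we may write $X_t=X_t'+\sigma N_t$. Here $\sigma>0$, the $N_t$ are independent standard normal variables, and $X'$ is a stationary Gaussian sequence independent of them. Given $X'$, the variables $Y_t$ are independent.

Since $\Phi$ is not almost everywhere constant, there is a variable $U$, uniformly distributed on a bounded interval, such that $\Phi(U)$ is nondegenerate. Consequently, $|\E e^{iu\Phi(U)}|\leq1-cu^2$ for $|u|\leq u_0$, with some $c,u_0>0$. Fix $K>0$. For $|x|\leq K$, the law of $x+\sigma N_0$ dominates a fixed positive multiple of the law of $U$. Hence there is $c_K>0$ such that
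\[
\big|\E e^{iu\Phi(x+\sigma N_0)}\big|\leq e^{-c_Ku^2},\qquad|x|\leq K,\quad|u|\leq u_0 .
\]

Let $\Omega_K$ be the event that $|X_t'|>K$ for at most $n/4$ indices $t\in\{0,\dots,n-1\}$. By Markov's inequality, $\PP(\Omega_K^c)\leq4\PP(|X_0'|>K)$. For $0<j<n/2$ and every angle $\vartheta$, we have $\sum_{t=0}^{n-1}\cos^2(t\lambda_j-\vartheta)=n/2$. Regarding $Z_j$ as a vector in $\R^2$, we obtain on $\Omega_K$
\[
\big|\E[e^{i\xi\cdot Z_j}\mid X']\big|\leq e^{-c_Kn|\xi|^2/4},\qquad|\xi|\leq u_0 .
\]
Choose a nonnegative Schwartz function on $\R^2$ that is at least one on the unit disc and whose Fourier transform is supported in $|\xi|\leq u_0$. By Fourier inversion, on $\Omega_K$,
\[
\PP(|Z_j|\leq1\mid X')\lesssim\int_{|\xi|\leq u_0}e^{-c_Kn|\xi|^2/4}d\xi\lesssim\frac1{c_Kn}.
\]
The probability in the lemma is therefore at most $4\PP(|X_0'|>K)+C_Km/n$. Let $n\to\infty$ and then $K\to\infty$.
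\end{proof}

\end{document}
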